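\documentclass[12pt,a4paper]{amsart}
\usepackage{times}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\begin{document}

\title[Longest clustering words]{The longest clustering words of an Arnoux-Rauzy language}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 68R15}

\begin{abstract}
We compute the exact maximal length of a word which clusters under the Burrows-Wheeler transform in an arbitrary Arnoux-Rauzy language on three or more letters. Ferenczi and Zamboni had given upper bounds, and proved sharpness for one family of ternary languages. Our formula disproves their conjecture on the longest clustering word, and tells exactly for which languages it holds. We also answer their question on the ternary Arnoux-Rauzy words which cluster but not perfectly, by listing these words. Finally, we obtain the maximal length in every episturmian language.
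\end{abstract}

\maketitle

A word {\it clusters} when, for some order on the alphabet, its {\it Burrows-Wheeler transform} has only one block of each letter. A Sturmian language contains infinitely many such words \cite{mrs}. Answering a question of Dolce, Ferenczi and Zamboni \cite{fz} proved that an {\it Arnoux-Rauzy language} on $r\geq 3$ letters contains only finitely many, and bounded their length. On three letters their bound \cite[Theorem 10]{fz} is sharp for some languages, such as Tribonacci, and not for others. They built a long clustering word in each ternary language, and conjectured that it is a longest one \cite[Conjecture 1]{fz}. On larger alphabets their bound \cite[Proposition 23]{fz} is not sharp even for $4$-Bonacci. (We use the numbering of the arXiv version of May 2023.)

To our knowledge these bounds have not been improved. The later papers \cite{dh,fz6} deal with the clustering of return words of interval exchanges. Closer to our setting, \cite{rr} relates perfect clustering to standard episturmian words under a hypothesis of balance, and \cite{lp} finds the iterated palindromes which appear in the special factorization of ternary perfectly clustering words.

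In Theorem \ref{main} we give the exact maximal length of a clustering word, for every Arnoux-Rauzy language on $r\geq 3$ letters. For $r$-Bonacci it is $7\cdot 2^{r-1}-3$. On three letters, Corollary \ref{three} describes all the longest clustering words, all the languages for which the bound of \cite{fz} is sharp, and all those for which the conjecture holds. The conjecture is false in general: if the directive word begins with $abcacb$, the conjectured word has length $40$ and the maximum is $43$. In Theorem \ref{np} we list the ternary Arnoux-Rauzy words which cluster but not perfectly, which answers \cite[Question 1]{fz}.

As in \cite{fz}, the starting point is the order condition on bispecial words, but two structural results replace the estimates on return times. By Proposition \ref{red}, a clustering word of the language lies in an iterated palindrome whose directive word has a restricted shape, which we call {\it thin}. By Proposition \ref{pal}, the length of a longest clustering factor of such a palindrome is one of its periods, and we can say which one. Neither result requires the letters to recur in the directive word. Thus in Theorem \ref{epi} we get the maximal length for all {\it episturmian} languages.

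\section{Basic definitions}

Words are written on a finite alphabet $\mathcal A$. We write $|w|$ for the length of $w$, $\bar w$ for its reverse, and $\varepsilon$ for the empty word. If $w=u'vu''$, then $v$ is a {\em factor} of $w$, and we say that $w$ contains $v$. A {\em run} is a maximal block of consecutive equal letters.

The words $uv$ and $vu$ are {\em conjugate}. A nonempty word is {\em primitive} if it is not a power of a shorter word. For $w\neq\varepsilon$, the set of factors of $\cdots www\cdots$ is denoted by $\Lambda_w$.

A {\em border} of $u$ is a word shorter than $u$, possibly empty, which is a prefix and a suffix of $u$. For $1\leq d\leq |u|$, the word $u$ has period $d$ if and only if it has a border of length $|u|-d$. In that case its factors of length $d$ are all conjugate.

\section{Burrows-Wheeler and the order condition}

\begin{definition}
Let $<$ and $\prec$ be two total orders on $\mathcal A$. Sort the $|w|$ cyclic shifts of a nonempty word $w$ lexicographically for $<$. Their last letters form the {\em Burrows-Wheeler transform} $B(w)$ \cite{bw}. The word $w$ {\em clusters for} $(<,\prec)$ if $B(w)$ is non-decreasing for $\prec$. It {\em clusters} if this holds for some pair of orders, and {\em clusters perfectly} if this holds for some pair where $\prec$ is the reverse of $<$.
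\end{definition}

In \cite{fz} the order $\prec$ is specified by a permutation. We use the following criterion throughout. It is Theorem 1 of \cite{fz}, with the remark on non-primitive words which follows it there.

\begin{theorem}[Ferenczi-Zamboni]\label{oc}
A word $w$ clusters for $(<,\prec)$ if and only if it satisfies the {\em order condition}: for all $avb$ and $cvd$ in $\Lambda_w$, where $v$ is a word and $a\neq c$, $b\neq d$ are letters,
$$a\prec c\iff b<d.$$
\end{theorem}

In particular, clustering depends only on $\Lambda_w$, both orders may be reversed simultaneously, and if $w$ clusters for $(<,\prec)$ then $\bar w$ clusters for $(\prec,<)$.

\section{Arnoux-Rauzy}

\subsection{Definitions}

For a letter $x$, let $\sigma_x$ be the morphism which fixes $x$ and sends every other letter $t$ to $tx$, and let $\phi_x(v)=x\sigma_x(v)$. For a word $E=x_0\cdots x_p$ we put
$$\sigma_E=\sigma_{x_0}\circ\cdots\circ\sigma_{x_p},\qquad \phi_E=\phi_{x_0}\circ\cdots\circ\phi_{x_p},\qquad P(E)=\phi_E(\varepsilon).$$
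The word $P(E)$ is the {\em iterated palindrome} directed by $E$ \cite{dl,djp}. An induction on $|E|$ gives Justin's formula \cite{ju}:
\begin{equation}\label{jus}
\phi_E(v)=P(E)\sigma_E(v),\qquad P(EF)=\phi_E(P(F)).
\end{equation}

For a letter $t$, the word $\sigma_E(t)$ is called {\em standard}. It begins with $t$, and its letters are those of $Et$. It is primitive, because the matrices of the $\sigma_x$ are unimodular.

Given a finite or infinite word $D=x_0x_1\cdots$, we write
$$D_k=x_0\cdots x_{k-1},\qquad w_k=P(D_k),\qquad \ell_k=|w_k|.$$
For letters $t,y,z$ we write $T_k,Y_k,Z_k$ for their images under $\sigma_{D_k}$. We use the same notation when the word is called $E$.

\begin{definition}
For an infinite word $D$, the {\em episturmian language} $\Lambda(D)$ with {\em directive word} $D$ is the set of factors of the $w_k$. It is an {\em AR language} if $\#\mathcal A\geq 3$ and each letter of $\mathcal A$ occurs infinitely often in $D$; its elements are then {\em AR words}. We denote by $N(D)$ the supremum of the lengths of the clustering words, primitive or not, in $\Lambda(D)$.
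\end{definition}

These are the usual notions \cite{ar,djp,gj}, and $\sigma_x$, $D_k$, $w_k$ have the same meaning as in \cite{fz}. Up to the end of Section \ref{spal}, we make no assumption on the recurrence of letters in $D$.

\subsection{Factors, borders, lengths}

The following facts are classical (see \cite{gj}). We include their short proofs.

\begin{lemma}\label{bas}
\begin{enumerate}
\item The map $\phi_E$ commutes with reversal, and
$$\phi_E(u'vu'')=\overline{\sigma_E(\overline{u'})}\;\phi_E(v)\;\sigma_E(u'').$$
\item Let $a,b$ be letters. If $u$ contains $avb$, then $\phi_E(u)$ contains $a\phi_E(v)b$. If $avb\in\Lambda_u$, then $a\phi_E(v)b\in\Lambda_{\sigma_E(u)}$. If $\sigma_E(u)$ clusters, so does $u$.
\item The word $w_k$ is a palindrome. For $i<k$ it begins with $w_ix_i$ and ends with $x_iw_i$. Its borders are the $w_i$, $i<k$.
\item If $t$ does not occur in $D_k$, then $T_k=tw_k$. If the last occurrence of $t$ in $D_k$ is at index $j$, then $w_k=w_jT_k$.
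\item If $y\neq z$, then $|Y_k|+|Z_k|\geq \ell_k+2$.
\end{enumerate}
\end{lemma}
{\bf Proof}\\
(1) Each $\phi_x$ commutes with reversal. By \eqref{jus}, $\phi_E(vu'')=\phi_E(v)\sigma_E(u'')$, and reversing this identity gives the factor on the left.

(2) The first assertion follows from (1), as $\sigma_E(t)$ begins with $t$. For the second, take an occurrence of $avb$ far from the beginning of $u^n$, and use $\phi_E(u^n)=P(E)\sigma_E(u)^n$. The third then follows from Theorem \ref{oc}.

(3) The first two assertions follow from (1) and \eqref{jus}. A nonempty border of $\phi_x(u)$ begins and ends with $x$, so it is $\phi_x(v)$ for a border $v$ of $u$. We conclude by induction on $k$.

(4) If $t$ does not occur in $F$, an induction on $|F|$ gives $\sigma_F(t)=tP(F)$, hence $\sigma_{tF}(t)=P(tF)$. If $D_k=D_jtF$, we get $w_k=w_j\sigma_{D_j}(P(tF))=w_jT_k$.

(5) There is equality for $k=0$. From $k$ to $k+1$ the right side increases by $|\sigma_{D_k}(x_k)|$. So does at least one of the two terms on the left, and the other does not decrease. \qed\\

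By (1) and \eqref{jus}, the word $P(D_pt)=\phi_{D_p}(t)$ is a factor of $P(D_{p+1}t)$. For the same reason it belongs to $\Lambda(D)$ whenever $t$ occurs in $x_px_{p+1}\cdots$.

\subsection{Thin directive words}

Our first obstruction sharpens Lemma 9 of \cite{fz}, which requires three extensions of a particular bispecial word.

\begin{lemma}\label{two}
Let $a,b,c$ be three different letters, with $a$ and $c$ occurring in $D_n$. If $\Lambda_w$ contains $aw_nb$ and $bw_nc$, then $w$ does not cluster.
\end{lemma}
{\bf Proof}\\
Let $x_i=a$ and $x_j=c$, with $i,j<n$. Reversing $w$ exchanges the roles of $a$ and $c$, so we may suppose $i<j$. By Lemma \ref{bas}(3), $\Lambda_w$ contains $aw_jc$, $cw_jb$, $aw_ib$ and $bw_ia$. It also contains $cw_ia$, a prefix of $cw_j$.

Suppose $w$ clusters. Comparing $aw_ib$ with $bw_ia$ and with $cw_ia$, we find that $a\prec b$ and $a\prec c$ are both equivalent to $b<a$. But $aw_nb$ and $bw_nc$ give $a\prec b\iff b<c$, while $aw_jc$ and $cw_jb$ give $a\prec c\iff c<b$. This is a contradiction. \qed

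\begin{definition}
The {\em span} of a letter occurring in a finite word is the interval of indices from its first to its last occurrence. The word is {\em thin} if no index lies in three spans. An infinite word is thin if all its prefixes are.
\end{definition}

Thus $x_0\cdots x_p$ fails to be thin exactly when, for some $n$, two different letters other than $x_n$ each occur before and after index $n$. If $ER$ is thin and $R$ has at most two different letters, then $ER'$ is thin for every word $R'$ on the letters of $R$.

\begin{proposition}\label{red}
Every clustering word of $\Lambda(D)$ is a factor of some $P(D_pt)$, where $t$ is a letter occurring in $x_px_{p+1}\cdots$ and $D_pt$ is thin.
\end{proposition}
{\bf Proof}\\
We de-substitute the clustering word $w=u_0$. Suppose $u_k\in\Lambda(x_kx_{k+1}\cdots)$ has length at least $2$. Add a letter $x_k$ on the left if $u_k$ does not begin with $x_k$, and on the right if $u_k$ does not end with $x_k$. In an image of $\phi_{x_k}$, each letter other than $x_k$ stands between two letters $x_k$. Hence the completed word is $\phi_{x_k}(u_{k+1})$ for a nonempty $u_{k+1}\in\Lambda(x_{k+1}x_{k+2}\cdots)$.

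The completed word has $|u_{k+1}|+1$ occurrences of $x_k$, and this number is at most $|u_k|$. So the lengths decrease, and the process ends with a letter $u_p=t$. This letter occurs in $x_px_{p+1}\cdots$, and $w$ is a factor of $\phi_{D_p}(t)=P(D_pt)$.

For $k<p$, the word $u_k$ contains $x_k$ and all the letters of $u_{k+1}$. Moreover, for letters $a$ and $c$,
\begin{equation}\label{lift}
\text{if $u_{k+1}$ contains $avc$, then $u_k$ contains $a\phi_{x_k}(v)c$.}
\end{equation}
Indeed, this word occurs in the completed word by Lemma \ref{bas}(2). It does not use an added letter, since $\phi_{x_k}(v)$ begins and ends with $x_k$, whereas the neighbour of an added letter is not $x_k$.

Suppose $D_pt$ is not thin. Let $b=x_n$, and let $a,c$ be two other letters, each occurring before and after index $n$. Both occur in $u_{n+1}$, say $a$ before $c$. By \eqref{lift}, $u_n$ contains $ab$ and $bc$, and then $w$ contains $aw_nb$ and $bw_nc$. This contradicts Lemma \ref{two}. \qed\\

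On three letters, the next lemma is a form of \cite[Proposition 12]{fz}. Its induction step is a known way to build perfectly clustering words \cite{sp,lap}.

\begin{lemma}\label{std}
The standard word $\sigma_E(t)$ clusters if and only if $Et$ is thin, and then it clusters perfectly.
\end{lemma}
{\bf Proof}\\
Write $Et=x_0\cdots x_p$. If this word is not thin, take $n,a,b,c$ as at the end of the previous proof. The word $u=\sigma_{x_{n+1}\cdots x_{p-1}}(t)$ contains $a$ and $c$, so $\Lambda_{\sigma_b(u)}$ contains $ab$ and $bc$. By Lemmas \ref{bas}(2) and \ref{two}, $\sigma_E(t)$ does not cluster.

Suppose $Et$ is thin. If we list the spans by their left endpoints, each meets at most one earlier span. So we can give the letters two colours, in such a way that spans of the same colour are disjoint. Define $<$ by listing the letters of the first colour in order of appearance, then those of the second colour in reverse order of appearance. Each $x_k$ is then the least or the greatest of $x_k,\ldots,x_p$. Let $\prec$ be the reverse of $<$.

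A single letter satisfies the order condition. It is thus enough to show that the condition passes from $u$ to $\sigma_x(u)$, when $x$ is the least or the greatest letter of $xu$. Let $avb,cvd\in\Lambda_{\sigma_x(u)}$ with $a\neq c$ and $b\neq d$.

If $v$ is empty, both words contain $x$. Up to exchanging them, they are $xb$ and $cx$ with $b,c\neq x$, and $x\prec c\iff b<x$ by the choice of $x$.

If $v$ is not empty, it begins with $x$, since one of $a,c$ is not $x$. Similarly it ends with $x$. Hence $v=\phi_x(v')$ with $av'b,cv'd\in\Lambda_u$, and we apply the order condition for $u$. \qed\\

A finite word $E$ in which some letter has at least two runs can be written uniquely as
\begin{equation}\label{dec}
E=E_n\,y\,z^k\,H,
\end{equation}
where $z^k$ is the last run whose letter has an earlier run, and $y=x_n$ is the letter before it. Thus $z$ occurs in $E_n$, and each run of the possibly empty word $H$ is the only run of its letter in $E$.

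\begin{lemma}\label{tail}
Let $E$ be thin and of the form \eqref{dec}. Then $Et$ is thin if and only if $t\in\{y,z\}$ or $t$ does not occur in $E_n$.
\end{lemma}
{\bf Proof}\\
If $t\notin\{y,z\}$ occurs in $E_n$, then in $Et$ the index $n$ lies in the spans of $t$, $y$ and $z$. Otherwise, appending $t$ adds to the span of $t$ only indices greater than $n$, and each of these lies in at most one span of $E$. \qed

\subsection{Clustering factors of an iterated palindrome}\label{spal}

In this section $E=x_0\cdots x_p$ is a nonempty thin word. For $0\leq i\leq p$ we write $P(E)=w_iW_i$. By Lemma \ref{bas}(3), the $|W_i|$ are the periods of $P(E)$. We first decide which $W_i$ cluster.

\begin{definition}\label{good}
For $0\leq i\leq p$, let $g=x_i$, and let $R_i$ be the suffix of $E$ which starts at the first occurrence of $g$ after index $i$. If there is no such occurrence, let $R_i=\varepsilon$. The index $i$ is {\em good} if
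\begin{itemize}
\item either $R_i$ is empty and $Eg$ is thin,
\item or $R_i$ is one of $g^e$, $g^ex$, $gxg^e$, with $e\geq 1$ and $x\neq g$ a letter.
\end{itemize}
The index $p$ is always good. We denote by $\iota(E)$ the least good index, and put
$$f(E)=|P(E)|-\ell_{\iota(E)}.$$
\end{definition}

\begin{lemma}\label{per}
The word $W_i$ clusters if and only if $i$ is good. In that case it clusters perfectly. It is a power of a standard word if $R_i=g^e$, and is conjugate to a standard word in the other good cases.
\end{lemma}
{\bf Proof}\\
Write $R=R_i$ and $E=E'R$, with $E'=E_igF$. As $g$ does not occur in $F$, we have $P(gF)=\sigma_{gF}(g)$ by Lemma \ref{bas}(4). Then \eqref{jus} gives
$$W_i=\sigma_{E_i}(P(gFR))=\sigma_{E'}(u),\qquad\text{where } u=gP(R).$$
If $R$ is empty, $W_i=\sigma_E(g)$ and Lemma \ref{std} applies. In the other good cases:
\begin{itemize}
\item if $R=g^e$, then $u=g^{e+1}$;
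\item if $R=g^ex$, then $u=g^{e+1}xg^e$ is conjugate to $\sigma_{g^{2e+1}}(x)$;
\item if $R=gxg^e$, then $u=g(gxg)^{e+1}$ is conjugate to $\sigma_{ggx^{e+1}}(g)$.
\end{itemize}
The words $E'g$, $E'g^{2e+1}x$ and $E'ggx^{e+1}g$, respectively, are thin, as they are obtained by replacing $R$ with a word on the same letters. So Lemma \ref{std} applies again.

In the remaining cases $R=g^exR'$, with $e\geq 1$, $x\neq g$ and $R'\neq\varepsilon$. Since $P(R)=\phi_{g^e}(P(xR'))$ begins and ends with $g^e$, we have $g^{2e+1}\in\Lambda_u$. If $R'$ contains a letter $c\neq g$, then $P(xR')$ contains $xc$, and $u$ contains $xg^ec$. Otherwise $R'$ is a power of $g$, and $e\geq 2$ as $i$ is not good. Then $P(xR')$ contains $xgx$, and $u$ contains $xg^{e+1}x$.

In both cases $\Lambda_u$ contains $xg^hc$ and $g^{h+2}$, for some $h\geq 1$ and $c\neq g$. For these two words the order condition reads $g\prec x\iff g<c$. For $gc$ and $xg$ it reads $g\prec x\iff c<g$. So $u$ does not cluster, and neither does $W_i$, by Lemma \ref{bas}(2). \qed\\

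The main step is to show that no other factor of $P(E)$ does better. The idea is that a long clustering factor $w$ can be continued in $\Lambda_w$ in only one way, which rebuilds the whole of $P(E)$.

\begin{proposition}\label{pal}
The longest clustering factors of $P(E)$ are exactly its factors of length $f(E)$. They are all conjugate to $W_{\iota(E)}$.
\end{proposition}
{\bf Proof}\\
Put $\iota=\iota(E)$. The factors of length $f(E)$ are conjugate to $W_\iota$, so they cluster. Conversely, suppose
$$P(E)=UwV,\qquad |U|+|V|\leq\ell_\iota,$$
where $w$ clusters for $(<,\prec)$. It is enough to prove that $|w|$ is a period of $P(E)$. Indeed, $w$ is then conjugate to some $W_i$ with $i\leq\iota$, and Lemma \ref{per} forces $i=\iota$.

Suppose first that each letter of $E$ has a single run, and let $g^e$ be the first run. The index $e-1$ is good, so $|U|+|V|\leq\ell_{e-1}=e-1$. As $P(E)$ begins and ends with $g^e$, it has a border of length $|U|+|V|$, and we are done.

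Otherwise write $E=E_nyz^kH$ as in \eqref{dec}, and let $j$ be the last index of $z$ in $E_n$. Put
$$(s,s')=(j,n)\ \text{ if $H=\varepsilon$},\qquad (s,s')=(n,n+1)\ \text{ if $H\neq\varepsilon$}.$$
The index $s$ is good: in the first case $R_j=z^k$, and in the second $R_n$ is empty and $Ey$ is thin by Lemma \ref{tail}. Hence $|U|,|V|\leq\ell_s$. Note also that $s<s'<p$ and $x_s\neq x_{s'}$.\\

{\bf Claim 1:} If $ab$ is a two-letter factor of $P(x_{s'}\cdots x_p)$, then $w$ contains $aw_{s'}b$.

The word $P(x_{s'}\cdots x_p)$ begins and ends with $x_{s'}$, and its image under $\phi_{E_{s'}}$ is $P(E)$. By Lemma \ref{bas}(1), the factor $ab$ gives an occurrence of $w_{s'}$ in $P(E)$, preceded by $a$ and followed by $b$. The number of letters on each side of this occurrence of $w_{s'}$ is at least
$$|\sigma_{E_{s'}}(x_{s'})|\geq|\sigma_{E_{s+1}}(x_{s'})|=|\sigma_{E_s}(x_{s'}x_s)|\geq\ell_s+2,$$
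by Lemma \ref{bas}(5). So the occurrence of $aw_{s'}b$ meets neither $U$ nor $V$.\\

{\bf Claim 2:} There are letters $b\neq x_s$ and $b'\neq x_{s'}$ such that $w$ contains $w_sb$ and $w_{s'}b'$, and
\begin{equation}\label{opp}
b<x_s\iff x_{s'}<b'.
\end{equation}

Suppose $H$ is empty, so that $x_s=z$ and $x_{s'}=y$. As $P(yz^k)$ begins with $yzy$, Claim 1 shows that $w$ contains $w_nz$ and $w_ny$, hence also $w_jy$. We take $b=y$ and $b'=z$. Both sides of \eqref{opp} then read $y<z$.

Suppose $H$ contains a letter $c$, so that $x_s=y$ and $x_{s'}=z$. As $P(z^kH)$ contains $zcz$, the word $w$ contains $zw_{n+1}c$ and $cw_{n+1}z$, hence also $w_nz$. We take $b=z$ and $b'=c$, and must show that $z<y\iff z<c$. Since $w_{n+1}$ begins with $w_ny$, Lemma \ref{bas}(3) shows that $w$ contains $cw_jz$, $zw_jy$ and $zw_jc$. Comparing the first of these words with the other two, we find that $z<y$ and $z<c$ are both equivalent to $c\prec z$.\\

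Let $Q=w_{s'}x_{s'}$. It is a prefix of $P(E)$ and begins with $w_sx_s$. For a word $v$, let $v^{[d]}$ be $v$ without its first $d$ letters.\\

{\bf Claim 3:} For $1\leq d\leq\ell_s$, the only letter which can precede $Q^{[d]}$ in $\Lambda_w$ is the $d$-th letter of $Q$.

Call this letter $a$, and suppose $a'Q^{[d]}\in\Lambda_w$ with $a'\neq a$. By Claim 2, $\Lambda_w$ contains the two pairs of words
$$a\,w_s^{[d]}\,b,\quad a'\,w_s^{[d]}\,x_s\qquad\text{and}\qquad a\,w_{s'}^{[d]}\,b',\quad a'\,w_{s'}^{[d]}\,x_{s'}.$$
By the order condition, $b<x_s$ and $b'<x_{s'}$ are both equivalent to $a\prec a'$. This contradicts \eqref{opp}.\\

By Claim 1, $w$ is longer than $Q$, so it begins with $Q^{[\,|U|\,]}$. We apply Claim 3 for $d=|U|,|U|-1,\ldots,1$, and get that every occurrence of $w$ in $\cdots www\cdots$ is preceded by $U$. The same argument applies to the clustering word $\bar w$ and the factorization $P(E)=\bar V\bar w\bar U$. It shows that every occurrence of $w$ is followed by $V$. Thus $P(E)=UwV$ is in $\Lambda_w$, and has period $|w|$. \qed

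\subsection{The maximal length}

Let $\Lambda(D)$ be an AR language. As at least three letters recur, $D$ is not thin. Let $D_m$ be its longest thin prefix. Some letter has two runs in $D_m$, since otherwise $D_mx_m$ would be thin. So we can write, as in \eqref{dec},
$$D_m=D_n\,y\,z^k\,H.$$
Let $j$ be the last index of $z$ in $D_n$, and $j'$ the last index of $y$ in $D_n$ if there is one. By Lemma \ref{bas}(4), $|Z_n|=\ell_n-\ell_j$, and $|Y_n|=\ell_n-\ell_{j'}$ when $j'$ exists.

\begin{theorem}\label{main}
In an AR language $\Lambda(D)$ on any alphabet, the maximal length of a clustering word is
$$N(D)=2(\ell_m-\ell_n)+\delta,$$
where $\delta$ is given as follows.
\begin{enumerate}
\item If some letter does not occur in $D_m$, then $\delta=\ell_n+1+|Z_n|$ when $H$ is empty, and $\delta=\ell_n+1$ otherwise.
\item If all letters occur in $D_m$ and $H$ is empty, then $\delta=\max(|Y_n|,|Z_n|)$ when $k=1$ and $y$ occurs in $D_n$, and $\delta=|Z_n|$ otherwise.
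\item If all letters occur in $D_m$ and $H$ is not empty, then $\delta=\max(0,|Z_n|-|Y_n|)$ when $k=|H|=1$, and $\delta=0$ otherwise.
\end{enumerate}
Every clustering word of $\Lambda(D)$ of length $N(D)$ clusters perfectly, and is conjugate to a standard word or to a power of one.
\end{theorem}
{\bf Proof}\\
All the words $P(D_pt)$ are in $\Lambda(D)$. By Propositions \ref{red} and \ref{pal}, $N(D)$ is the maximum of $f(D_pt)$ over the thin words $D_pt$, and these have $p\leq m$. With Lemma \ref{per}, this already gives the last assertion.

Put $M=2(\ell_m-\ell_n)$. By Lemma \ref{bas}(4), $|P(D_mt)|=2\ell_m-\ell_h$ if $h$ is the last index of $t$ in $D_m$, and $|P(D_mt)|=2\ell_m+1$ if $t$ is {\em new}, that is, absent from $D_m$. The word $D_my$ is thin by Lemma \ref{tail}, and its index $n$ is good, as $R_n=y$. Hence $N(D)\geq f(D_my)\geq M$.\\

{\bf Letters which can be discarded.} By \eqref{jus} and Lemma \ref{bas}(5),
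\begin{equation}\label{gap}
\ell_{n+2}-\ell_n=2|Y_n|+|Z_n|>\ell_n+|Y_n|.
\end{equation}
Suppose $t\notin\{y,z\}$ occurs in $D_n$. If $D_pt$ is thin then $p\leq n+1$, since otherwise the index $n$ lies in three spans. So $P(D_pt)$ is a factor of $P(D_{n+1}t)=\phi_{D_n}(yty)$. The length of this word is at most $2\ell_n+2|Y_n|$, which is less than $M$ by \eqref{gap}.

For every other letter $t$, the word $D_mt$ is thin by Lemma \ref{tail}, and $P(D_pt)$ is a factor of $P(D_mt)$. So we need only consider $p=m$. If $t$ occurs in $D_m$ at an index at least $n+2$, then $|P(D_mt)|\leq 2\ell_m-\ell_{n+2}<M$ by \eqref{gap}.

We are left with the new letters, the letter $y$, and, when $k=1$, the letter $z$. For these, $|P(D_mt)|$ is respectively
$$M+2\ell_n+1,\qquad M+\ell_n,\qquad M+\ell_n-|Y_n|.$$
If $H$ is empty, we can also discard $z$. Indeed, the third length is less than $M+|Z_n|$ by Lemma \ref{bas}(5). On the other hand $j$ is good for $D_my$, as $R_j=z^ky$, so $f(D_my)\geq M+|Z_n|$.\\

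{\bf The least good index.} Let $E=D_nyz^kHt$ for one of the remaining letters $t$, and let $i<n$ be a good index. If $R_i$ were empty, $x_i$ would differ from $y$ and $z$, and in $Ex_i$ the index $n$ would lie in three spans. So $R_i$ has one of the three nonempty forms of Definition \ref{good}.

If $R_i$ starts before index $n$, it has $yz^kHt$ as a proper suffix. This forces $R_i=zyz^{k+1}$, thus $H=\varepsilon$ and $t=z$, a case we have discarded. Hence $R_i$ starts at an index at least $n$. The only letters of $D_n$ which can occur in $yz^kHt$ are $y$ and $z$, so $i=j$ or $i=j'$.

Since $R_j=z^kHt$, the index $j$ is good exactly when $H$ is empty, or $k=|H|=1$ and $t=z$. Since $R_{j'}=yz^kHt$, the index $j'$, if it exists, is good exactly when $k=1$, $H$ is empty and $t=y$. Finally, the index $n$ is good for $t=y$. It is also good for a new letter $t$, because $R_n$ is then empty and $Ey$ is thin by Lemma \ref{tail}. We obtain the following table.
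$$
\begin{array}{c|l|c|c}
t&\text{case}&\iota(E)&f(E)-M\\ \hline
\text{new}&H=\varepsilon&j&\ell_n+1+|Z_n|\\
\text{new}&H\neq\varepsilon&n&\ell_n+1\\
y&H=\varepsilon,\ k=1,\ j'\text{ exists}&\min(j,j')&\max(|Y_n|,|Z_n|)\\
y&H=\varepsilon,\text{ otherwise}&j&|Z_n|\\
y&H\neq\varepsilon&n&0\\
z&k=|H|=1&j&|Z_n|-|Y_n|\\
z&k=1,\ |H|\geq 2&\geq n&<0
\end{array}
$$
In the last five lines $f(E)-M\leq\ell_n$, so a new letter gives the maximum whenever there is one. This is case (1), and the last five lines give cases (2) and (3). \qed\\

The table and Proposition \ref{pal} also provide the list of all the longest clustering words.

\begin{example}\rm
For the $r$-Bonacci language, $D=(a_1\cdots a_r)^\omega$, we have $D_m=a_1\cdots a_ra_1$, $n=r-1$ and $j=0$. Then $|Z_n|=\ell_n=2^{r-1}-1$ and $\ell_m=2^{r+1}-2$, so
$$N(D)=7\cdot 2^{r-1}-3.$$
The only longest clustering word is $P(a_1\cdots a_ra_1a_r)$. For $r=3$ we recover the value $25$ of \cite{fz}. For $r=4$ we get $53$, where \cite{fz} proves $N(D)\leq 56$.
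\end{example}

\begin{example}\rm
On four letters, let $D$ begin with $abccbda$. Then $m=6$, $n=3$, $y=c$, $z=b$, $H=d$. We find $\ell_n=7$, $\ell_m=43$, $|Y_n|=4$, $|Z_n|=6$, and case (3) gives $N(D)=74$.
\end{example}

\subsection{The conjecture on three letters}

Let $\mathcal A=\{a,b,c\}$, the letters being named in their order of appearance in $D$. By Lemma \ref{tail}, $x_m$ differs from $y$ and $z$ and occurs in $D_n$. So $H$ is empty and we are in case (2) of Theorem \ref{main}.

A prefix of $D$ fails to be thin exactly when it contains both $a$ and $b$ after its first $c$. Thus $m$ is the stage called $\mu_y$ in \cite{fz}, where $y$ denotes our letter $x_m$. In our notation, Theorem 10 of \cite{fz} states that $N(D)<K$, where
$$K=\ell_\lambda+\max(|Y_{m+1}|,|Z_{m+1}|)+1$$
and $\lambda$ is the last index of $x_m$ in $D_m$. Proposition 14 of \cite{fz} states that $Z_m^{k+1}Y_m$ is a clustering word of $\Lambda(D)$. Conjecture 1 of \cite{fz} is that this word has maximal length among the clustering words of $\Lambda(D)$ or, in a weaker form, among those conjugate to a standard word.

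We call $D$ {\em exceptional} if $D_m$ ends with $zyz$ and contains $y$ at least twice.

\begin{corollary}\label{three}
On three letters, let $i=j'$ if $D$ is exceptional, and $i=j$ otherwise.
\begin{enumerate}
\item $N(D)=K-1-\ell_i$. The longest clustering words are the factors of $P(D_my)$ of this length. They are all conjugate to one standard word, and so are primitive.
\item The bound $K$ is sharp if and only if $D$ begins with $ab^{n_1}c^{n_2}a^{n_3}b$ or with $ab^{n_1}c^{n_2}acb$, for positive integers $n_1,n_2,n_3$.
\item Both forms of the conjecture hold if $D$ is not exceptional, and both fail if $D$ is exceptional. In the latter case $N(D)$ exceeds the conjectured value by $\ell_j-\ell_{j'}$.
\end{enumerate}
\end{corollary}
{\bf Proof}\\
If $j'$ exists, then $x_{n-1}\in\{y,z\}$, since otherwise the index $n-1$ would lie in three spans of $D_m$. So $D$ is exceptional if and only if $k=1$, $j'$ exists and $j'<j$. By the proof of Theorem \ref{main}, the maximum is reached only for $t=y$, and $\iota(D_my)=i$.

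By Lemma \ref{bas}(4), $|Y_m|>|Z_m|$, and both lengths increase by $\ell_m-\ell_\lambda$ from $m$ to $m+1$. Hence $K-1=\ell_m+|Y_m|=|P(D_my)|$. As $R_i$ is $z^ky$ or $yzy$, assertion (1) follows from Proposition \ref{pal} and Lemma \ref{per}.

The bound is sharp if and only if $i=0$. This means $D_m=aFa^k$ in the non-exceptional case, and $D_m=aFaz$ with $F$ ending in $z$ in the exceptional case. Here $F$ is a word on $\{b,c\}$ containing both letters. Such a $D_m$ is thin if and only if $F=b^{n_1}c^{n_2}$, and then $x_m=b$. This gives (2).

Finally, $Z_m=Z_nY_n$, $Y_m=Y_nZ_m^k$ and $|Y_m|=\ell_m-\ell_n$. Therefore
$$|Z_m^{k+1}Y_m|=2(\ell_m-\ell_n)+|Z_n|=K-1-\ell_j,$$
and (3) follows from (1). \qed\\

The first family in (2) is the one found in \cite[Corollary 16]{fz}. When $D$ begins with $abacba$ or $abcba$, we get $N(D)=43$ or $22$, in agreement with Examples 2 and 3 of \cite{fz}.

\begin{example}\rm
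Let $D$ begin with $abcacb$. Then $D_m=abcac$, $y=a$, $z=c$, $j=2$, $j'=0$, and $D$ is exceptional. The conjectured word has length $2\cdot 11+18=40$. But $\Lambda(D)$ contains
$$P(abcaca)=(abacaba)^2\,(cabaabacaba)\,(abacaba)\,(cabaabacaba),$$
of length $43$, whose Burrows-Wheeler transform for $a<c<b$ is $b^{12}c^7a^{24}$. More generally, $D$ is exceptional when it begins with $ab(ca)^hcb$, $h\geq 1$, and the excess $\ell_j-\ell_{j'}$ tends to infinity with $h$.
\end{example}

\subsection{Non-perfect clustering on three letters}

The longest clustering words cluster perfectly, but shorter ones need not. The ternary AR words which cluster perfectly are described in \cite{fz}, and we now find the other clustering ones. We use three known results.

\begin{itemize}
\item[(A)] A primitive word containing exactly the letters $a<b$ clusters if and only if it is conjugate to a {\em Christoffel word} $a\pi b$, where $\pi=P(G)$ for a word $G$ on $\{a,b\}$ \cite{mrs,dl}. Its least conjugate is $a\pi b$ and its greatest is $b\pi a$ \cite{reu}. Consequently, its least conjugate beginning with $b$ is $ba\pi$.
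\item[(B)] Number the conjugates of a primitive word from $1$ to $L$ in increasing order, and let $\rho$ send the rank of $xu$ to the rank of $ux$. Then $\rho$ is a cycle, and it maps the ranks of the conjugates beginning with a letter $x$ increasingly onto the ranks of those ending with $x$. Conversely, cut $\{1,\ldots,L\}$ into intervals labelled by increasing letters, and let $\rho$ be a cycle of length $L$ which is a translation on each interval. Then the codings of the orbits of $1,\ldots,L$ are the cyclic shifts of a clustering word, in non-decreasing order. This is the correspondence with discrete interval exchanges of \cite{fz4}.
\item[(C)] If $w$ clusters perfectly, then $\Lambda_w$ is closed under reversal \cite[Proposition 3]{fz}.
\end{itemize}

In the next statement, a negative power of $a$ means that final letters $a$ are deleted.

\begin{theorem}\label{np}
Up to reversal and permutation of the letters, the AR words on $\{a,b,c\}$ which cluster but not perfectly are exactly
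\begin{enumerate}
\item the words $a^ic\,P(a^nbF)\,a^{1-i}$, where $0\leq i\leq n$ and $F$ is a possibly empty word on $\{a,b\}$;
\item the words $a^ic\,(a^nb)^h\,a^{n-1-i}$, where $0\leq i<n$ and $h\geq 1$.
\end{enumerate}
\end{theorem}
{\bf Proof}\\
Let the AR word $w$ cluster for $(<,\prec)$, but not perfectly. As $w$ is not a power of a letter, its least conjugate does not end with its least letter, and its greatest conjugate does not end with its greatest letter. So, on the letters of $w$, the two orders have different minima and different maxima. Since they are not reverse to each other, $w$ contains all three letters. Moreover two letters, say $b$ and $c$, are adjacent and in the same relative position in both orders, while $a$ is at opposite ends. By the order condition, there is no word $u$ such that $w$ contains both $buc$ and $cub$.

Exchanging $b$ and $c$ if necessary, we have $w\in\Lambda(D)$ where $D$ begins with $a^nb$, $n\geq 0$. In this language two letters other than $a$ are separated by at least $n$ letters $a$, and $c$ occurs only in the context $ba^nca^nb$. Reversing $w$ if necessary, we may suppose it does not contain $ba^nc$. Then
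$$w=a^icv,\qquad 0\leq i\leq n,$$
where $v$ is a word on $\{a,b\}$ beginning with $a^nb$. In particular $w$ is primitive. Reversing both orders if necessary, we may also suppose that $a$ is the least letter for $<$.

Let $L=|w|$, and let $L'$ be the number of occurrences of $b$ and $c$ in $w$. These two letters come in the same order for $<$ and $\prec$, so the cycle $\rho$ of (B) is the rotation by $L'$ modulo $L$. Hence $L$ and $L'$ are coprime. Merging the intervals labelled $b$ and $c$, we get from (B) that $bva^i$ clusters, and it is primitive by coprimality. The point labelled $c$ is an end of the merged interval, so $bva^i$ is the greatest or the least of its conjugates beginning with $b$. By (A), $va^i=\pi a$ or $va^i=a\pi$, with $\pi=P(G)$.

If $va^i=\pi a$, then $\pi$ begins with $a^nb$. So $G=a^nbF$, and $w$ is in the first family.

If $va^i=a\pi$, then $n\geq 1$ and $G=a^{n-1}bF$. The word $\pi$ ends with $ba^{n-1}$, so $i<n$. If $F$ contained $b$, then $P(bF)$ would contain $bb$, and $v$ would contain $ba^{n-1}b$, which is impossible. Hence $F=a^{h-1}$ and $a\pi=(a^nb)^ha^{n-1}$, so $w$ is in the second family.\\

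Conversely, the listed words are factors of $P(a^nbFac)$ and $P(a^nb^hc)$ respectively, so they are AR words. Each is conjugate to $c\pi a$ or $ca\pi$, where $a\pi b$ is a Christoffel word and $\pi$ contains $b$. In the exchange of two intervals associated with $a\pi b$, relabel by $c$ the last or the first point of the interval labelled $b$. By (A) and (B), this shows that $c\pi a$ and $ca\pi$ cluster.

If one of them clustered perfectly, then (C) and the uniqueness of the letter $c$ would give $\pi a=a\pi$. This is impossible, as $\pi$ contains $b$. \qed\\

The words $aba^nca^n$ of \cite[Example 5]{fz} are the reverses of the words of the first family with $i=n$ and $F$ empty.

\section{Generalization to episturmians}

Let now $D$ be any infinite word on a finite alphabet. The episturmian languages with infinitely many clustering words are characterized in \cite[Theorem 22]{fz} for three letters, with an upper bound on $N(D)$ for the other ones. The characterization for larger alphabets is stated at the end of \cite{fz}. In our terms it says that $D$ is thin. We recover it, together with the exact value of $N(D)$ in all other cases.

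\begin{theorem}\label{epi}
If $D$ is thin, then $N(D)=\infty$. Otherwise, for each letter $t$ of $D$, let $p(t)$ be the largest $p$ such that $D_pt$ is thin and $t$ occurs in $x_px_{p+1}\cdots$. Then
$$N(D)=\max_t f(D_{p(t)}t),$$
with $f$ as in Definition \ref{good}. The longest clustering words of $\Lambda(D)$ are the factors of length $N(D)$ of the words $P(D_{p(t)}t)$, for the letters $t$ which realize the maximum. They cluster perfectly.
\end{theorem}
{\bf Proof}\\
Suppose $D$ is thin. Each $\sigma_{D_p}(x_p)$ is in $\Lambda(D)$, and clusters by Lemma \ref{std}. If $x_p\neq x_{p-1}$, its length exceeds $\ell_{p-1}$ by Lemma \ref{bas}(5). If $D$ is constant from index $p$ on, all its powers are in $\Lambda(D)$. So $N(D)=\infty$, whether or not $D$ is eventually constant.

Suppose $D$ is not thin, so that each $p(t)$ is finite. The word $P(D_{p(t)}t)$ is in $\Lambda(D)$, and it contains $P(D_pt)$ for all $p\leq p(t)$. We conclude by Propositions \ref{red} and \ref{pal}, and Lemma \ref{per}. \qed

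\begin{example}\rm
Take $D=abc(ab)^\omega$, as in \cite[Example 6]{fz}. The words $D_{p(t)}t$ are $abcaa$, $abcb$ and $abc$, and their iterated palindromes have lengths $21$, $13$ and $7$. The index $0$ is good for $abcaa$. So $N(D)=21$, and the only longest clustering word is $(abacaba)^3$.
\end{example}

\end{document}
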